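# High-energy eigenvalues of pseudo-Laplacians on the modular surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study self-adjoint perturbations of the non-cuspidal Laplacian on the modular surface by finitely many sums of Dirac masses at Heegner points. They include the pseudo-Laplacian that Colin de Verdière proposed as a spectral model for the zeros of the Riemann zeta function. Bombieri and Garrett showed, assuming the Riemann hypothesis and pair correlation, that at most 94% of the zeros can give eigenvalues. We prove unconditionally that the proportion is zero. For every choice of the coupling, the number of eigenvalues $\frac14+\tau^2$ with $T\le\tau\le 2T$ is $O(T(\log T)^{2/3})$. The proof estimates Green's functions on spectral windows, and exploits the gap between the mean and the typical size of Eisenstein series at Heegner points.

## 1. Introduction

The search for a self-adjoint operator whose eigenvalues encode the zeros of $\zeta(s)$ goes back to Hilbert and Pólya. In 1983, Colin de Verdière [CdV2] proposed a concrete candidate, a point-perturbation of the Laplacian on the modular surface. Each of its eigenvalues above $\frac14$ comes from a zero of a Dedekind zeta function. The problem is to decide how many zeros are obtained in this way.

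Let $M=SL_2(\mathbb Z)\backslash\mathbb H$, and let $\mathcal H\subset L^2(M)$ be the orthogonal complement of the cusp forms. We write $\Delta$ for the positive Laplacian $-y^2(\partial_x^2+\partial_y^2)$ acting on $\mathcal H$. Its spectrum consists of the eigenvalue $0$ and the continuous spectrum $[\frac14,\infty)$, which is described by the Eisenstein series $E(z,s)$.

Let $d<0$ be a fundamental discriminant, $\chi_d$ its quadratic character, and $w_d$ the number of units of $\mathbb Q(\sqrt d)$. The *Heegner points* of discriminant $d$ form the finite set $Q_d\subset M$ of classes of points $(-b+\sqrt d)/2a$, with $a,b,c$ integers, $a>0$ and $b^2-4ac=d$. The *Heegner distribution* $\theta_d=\frac{2}{w_d}\sum_{q\in Q_d}\delta_q$ satisfies the classical identity [BG, §3]

$$
\theta_d\big(E(\cdot,s)\big)=y_d^{\,s}\,\mathcal L_d(s),\qquad y_d=\frac{\sqrt{|d|}}2,\qquad \mathcal L_d(s)=\frac{\zeta(s)L(s,\chi_d)}{\zeta(2s)} . \tag{1.1}
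$$

Given a finite non-empty set $D$ of such discriminants, let $A_D$ be the restriction of $\Delta$ to

$$
\{v\in\operatorname{dom}\Delta:\ \theta_d(v)=0\ \text{ for all } d\in D\}.
$$

A *pseudo-Laplacian attached to $D$* is any self-adjoint extension of $A_D$ in $\mathcal H$. The choice of extension plays the role of the coupling parameters. Two cases have been studied:

1. Colin de Verdière's operator, in the form made rigorous in [BG], is the Friedrichs extension for $D=\{-3\}$. Here $\theta_{-3}$ is a multiple of the Dirac mass at $e^{i\pi/3}$.
2. The operators of Bombieri and Garrett [BG] are the Friedrichs extensions of the restriction of $\Delta$ to $\ker\theta$, where $\theta$ is a real linear combination of the $\theta_d$, $d\in D$.

If $D=\{d\}$ and $\frac14+\tau^2$ is an eigenvalue with $\tau>0$, then $\frac12+i\tau$ is a zero of $\zeta(s)L(s,\chi_d)$; see Proposition 2.1. There are $\asymp T\log T$ zeros up to height $T$. Our main result shows that there are far fewer eigenvalues.

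**Theorem 1.1.** *Let $D$ be a finite non-empty set of negative fundamental discriminants. There exist $C,T_0>0$, depending only on $D$, with the following property. For every pseudo-Laplacian attached to $D$ and every $T\ge T_0$, the number of eigenvalues $\frac14+\tau^2$ with $T\le\tau\le2T$, counted with multiplicity, is at most*

$$
C\,T(\log T)^{4\sqrt2-5}(\log\log T)^2 .
$$

Since $4\sqrt2-5=0.656\ldots<\frac23$, we obtain the following consequence.

**Corollary 1.2.** *Fix a pseudo-Laplacian attached to $D$, and let $f(s)$ be $\zeta(s)$ or $\zeta(s)L(s,\chi_d)$ with $d\in D$. The number of distinct zeros $\rho$ of $f$ such that $0<\operatorname{Im}\rho\le T$ and $\rho(1-\rho)$ is an eigenvalue is $O_D(T(\log T)^{2/3})$. The proportion of the zeros of $\zeta(s)$ that give eigenvalues is zero, whether or not zeros are counted with multiplicity.*

**Remark 1.3.** If $D=\{d\}$, every zero of $\zeta(s)L(s,\chi_d)$ on the critical line gives an eigenvalue of *some* pseudo-Laplacian attached to $D$ (Remark 2.2). So no individual zero on the line can be excluded for all couplings at once. Theorem 1.1 shows that $\gg(\log T)^{1/3}$ different couplings are needed to capture a fixed positive proportion of the zeros of $\zeta(s)$ with height in $[T,2T]$.

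**Remark 1.4.** Numerical tests reported in [BG] suggest that the Friedrichs extension has no discrete spectrum. We do not prove this. The question settled here is whether these operators can account for a positive proportion of the zeros.

Theorem 1.1 follows from Theorem 4.1, which bounds the number of eigenvalues of a perturbation at arbitrary points in terms of the spectral function on those points. The arithmetic of Heegner points enters only through Propositions 3.1 and 3.2.

The problem originates in computations of Haas, whose list of eigenvalues of $M$ appeared to contain zeros of $\zeta(s)L(s,\chi_{-3})$. Hejhal [He] traced these values to Green's functions with a singularity at $e^{i\pi/3}$. Colin de Verdière developed the theory of pseudo-Laplacians in [CdV1, CdV2], and suggested removing the cusp forms to turn these values into true eigenvalues.

Bombieri and Garrett [BG] carried out this construction. They proved that the parameters $\tau$ near $T$ are separated by at least $(1-o(1))\pi/\log T$. On its own, this bounds the number of eigenvalues by a multiple of $T\log T$. Combined with the Riemann hypothesis and Montgomery's pair correlation conjecture, it shows that at most 94% of the zeros of $\zeta(s)$ can occur. To our knowledge this is the best previous result. It has motivated the study of other automorphic operators; see [Ma].

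Our strategy comes from Verdasco's work on semiclassical measures of point scatterers on closed manifolds [Ve, §3]. There, a new eigenfunction is written as a combination of Green's functions. A lower bound for the spectral function on the scatterers, over one spectral window, controls the coefficients of this combination. Upper bounds on the other windows then force the eigenfunction to be concentrated near its eigenvalue.

We apply the first step on a long window, to all eigenfunctions simultaneously. For a single source, this is a counterpart of the formula for point masses in the theory of rank-one perturbations [SW]. The lower bound is governed by the *mean* of $|\theta_d(E(\cdot,\frac12+it))|^2$, which has order $(\log T)^2$. In the second step only *typical* values matter, and these are much smaller. If there were $\asymp T\log T$ eigenvalues, most eigenfunctions would therefore be concentrated in windows much shorter than $1/\log T$. The Maass–Selberg relation rules this out.

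### Outline of the paper

In Section 2 we describe the eigenfunctions and bound their spectral coefficients pointwise. In Section 3 we estimate the mean and the large values of the spectral density on Heegner points. In Section 4 we prove the general counting inequality and deduce Theorem 1.1 and Corollary 1.2.

## 2. Point-perturbations of the Laplacian on the modular surface

Inner products are conjugate-linear in the first variable. We abbreviate $E_t=E(\cdot,\frac12+it)$ and denote by $\phi_0$ the normalized constant function.

### 2.1. Description of point-perturbations

We use four standard facts.

**(a) Spectral decomposition** [Iw, Ch. 7]. The transform $\hat u(t)=\int_M\overline{E_t}\,u$, defined first for compactly supported $u$, extends boundedly to $L^2(M)$. The map $u\mapsto(\langle\phi_0|u\rangle,\hat u)$ is unitary from $\mathcal H$ onto $\mathbb C\oplus L^2((0,\infty),dt/2\pi)$. It turns $\Delta$ into multiplication by $0\oplus(\frac14+t^2)$. For $g\in C_c^\infty(0,\infty)$, the function $\frac1{2\pi}\int g(t)E_t\,dt$ corresponds to $(0,g)$.

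**(b) Local Weyl bound** [Iw, Prop. 7.2]. For fixed $q\in M$ and $X\ge1$,

$$
\int_0^X|E_t(q)|^2\,dt\ll X^2. \tag{2.1}
$$

**(c) Bounds for $\zeta$** [Ti, Thm. 3.11]. For $\operatorname{Re}s\ge1$ and $|\operatorname{Im}s|\ge2$,

$$
|\zeta'(s)/\zeta(s)|+|1/\zeta(s)|\ll\log|\operatorname{Im}s|. \tag{2.2}
$$

**(d) Maass–Selberg relation** [Iw, Ch. 6]. For $a>1$, let $E_t^a\in L^2(M)$ be obtained from $E_t$ by subtracting its constant term in the part $y>a$ of the standard fundamental domain. Put $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$ and $\varphi=\xi(1-2it)/\xi(1+2it)$. Then

$$
\|E_t^a\|^2=2\log a+4\operatorname{Re}\frac{\xi'}{\xi}(1+2it)+\frac{\overline\varphi\, a^{2it}-\varphi\, a^{-2it}}{2it}.
$$

By Stirling's formula and (2.2),

$$
\|E_t^a\|^2\ll_a\log t\qquad(t\ge2). \tag{2.3}
$$

In this section and in Theorem 4.1, $\Theta=(\theta_1,\dots,\theta_N)$ is any family of finite linear combinations of Dirac masses on $M$. By elliptic regularity, these are continuous functionals on $\operatorname{dom}\Delta$. For $\beta\in\mathbb C^N$ put $\theta_\beta=\sum_i\beta_i\theta_i$.

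Let $A_\Theta$ be the restriction of $\Delta$ to $\bigcap_i\ker\theta_i$, and let $\widetilde A$ be a self-adjoint operator on $\mathcal H$ that extends $A_\Theta$.

### 2.2. Eigenfunctions of $\widetilde A$

The next proposition is essentially contained in [CdV2, BG]. We include the proof for general $\widetilde A$.

**Proposition 2.1.** *Let $\widetilde Au=\lambda u$, with $\lambda=\frac14+\tau^2$ and $\tau>0$. There exists $\beta\in\mathbb C^N$ such that*

$$
\overline{\hat u(t)}=\frac{\theta_\beta(E_t)}{t^2-\tau^2}\quad\text{for a.e. }t>0,\qquad \langle u|\phi_0\rangle=-\frac{\theta_\beta(\phi_0)}{\lambda}. \tag{2.4}
$$

*In particular $\theta_\beta(E_\tau)=0$. Moreover, let $a>1$ exceed the heights, in the standard fundamental domain, of all points in the supports of the $\theta_i$. Then $u_0(y)=\int_0^1u(x+iy)\,dx$ vanishes for a.e. $y>a$.*

*Proof.* The linear functional $v\mapsto\langle u|(\Delta-\lambda)v\rangle$ on $\operatorname{dom}\Delta$ vanishes on $\bigcap_i\ker\theta_i$. Hence there is $\beta\in\mathbb C^N$ such that

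$$
\langle u|(\Delta-\lambda)v\rangle=\theta_\beta(v)\qquad\text{for all }v\in\operatorname{dom}\Delta. \tag{2.5}
$$

Taking $v=\frac1{2\pi}\int gE_t\,dt$ and $v=\phi_0$ gives (2.4). Since $\hat u$ is square-integrable and $t\mapsto\theta_\beta(E_t)$ is continuous, we get $\theta_\beta(E_\tau)=0$.

Now take $v$ equal to $\phi(y)$ on the fundamental domain, with $\phi\in C_c^\infty(a,\infty)$. This function is orthogonal to the cusp forms, and $\theta_\beta(v)=0$. By (2.5), $-y^2u_0''=\lambda u_0$ on $(a,\infty)$ in the sense of distributions. Thus

$$
u_0=c_+y^{1/2+i\tau}+c_-y^{1/2-i\tau}\qquad\text{on }(a,\infty).
$$

Since $\int_a^\infty|u_0|^2y^{-2}dy\le\|u\|^2$, both coefficients vanish. ∎

**Remark 2.2.** Let $\Theta=(\theta_d)$ and $\theta_d(E_\tau)=0$. Then (2.4), with $\beta=1$, defines $u\in\mathcal H$ satisfying (2.5). By Proposition 3.1, $\theta_d$ is not $L^2$-continuous, so $A_\Theta$ is densely defined with deficiency indices $(1,1)$, and $u\notin\operatorname{dom}\Delta$. Extending $A_\Theta$ by $u\mapsto\lambda u$ gives a symmetric one-dimensional extension, which is therefore self-adjoint.

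**Lemma 2.3.** *Let $u_1,\dots,u_n$ be orthonormal eigenfunctions of $\widetilde A$ with eigenvalues greater than $\frac14$. Then*

$$
\sum_{j=1}^n|\hat u_j(t)|^2\ll_\Theta\log t\qquad\text{for a.e. }t\ge2 .
$$

*Proof.* Fix $a$ as in Proposition 2.1, and let $Y>a$. The difference $E_t-E_t^a$ depends only on $y$ and is supported in $y>a$, where the constant term of $u_j$ vanishes. Therefore

$$
\widehat{u_j\mathbf 1_{y<Y}}(t)=\int_{y<Y}\overline{E^a_t}\,u_j .
$$

As $Y\to\infty$, the left side converges to $\hat u_j$ in $L^2$, and the right side converges pointwise to $\langle E_t^a|u_j\rangle$. So $\hat u_j(t)=\langle E_t^a|u_j\rangle$ almost everywhere. The claim follows from Bessel's inequality and (2.3). ∎

## 3. The spectral function on Heegner points

For $T\ge4$, set $I_T=[T/2,3T]$ and

$$
F(t)=\sum_{i=1}^N|\theta_i(E_t)|^2,\qquad \sigma(T)=\min_{|\beta|=1}\frac1T\int_{I_T}|\theta_\beta(E_t)|^2\,dt. \tag{3.1}
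$$

Thus $F$ is the spectral density on the scatterers, and $\sigma(T)$ is the least eigenvalue of the normalized Gram matrix on the window $I_T$.

In this section $\Theta=(\theta_d)_{d\in D}$, implied constants may depend on $D$, and $T$ is large. We write $\ell=\log\log T$, and $|B|$ for the Lebesgue measure of a set $B$.

**Proposition 3.1.** *One has $\sigma(T)\gg(\log T)^2$.*

**Proposition 3.2.** *Fix $0<k\le\frac12$. There exists $C_1=C_1(D,k)$ such that*

$$
\big|\{t\in I_T:\ F(t)>C_1\ell^2(\log T)^{4k}\}\big|\ll_k T\ell^2(\log T)^{-2k^2}.
$$

Both statements are proved by known methods. For one discriminant, Proposition 3.1 is a variant of Motohashi's mean value theorem [Mo]; we test against a short Dirichlet polynomial, as in [RuS]. For Proposition 3.2 we follow the method of [RS, HRS]. Sharp unconditional moment bounds for products of $L$-functions are obtained in [Ha]. We give direct proofs of the forms we need.

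### 3.1. Proof of Proposition 3.1

Write $\mathcal L_d(s)=\sum_n b_d(n)n^{-s}$. The Euler factor at $p$ is $(1+p^{-s})/(1-\chi_d(p)p^{-s})$. Hence $b_d$ is multiplicative, $0\le b_d(p^j)\le2$, and $b_d(p)^2=2+2\chi_d(p)$ for $p\nmid d$.

It follows that $\sum b_d(n)^2n^{-s}$ equals $\zeta(s)^2L(s,\chi_d)^2$ times an Euler product that converges absolutely for $\operatorname{Re}s>\frac12$ and is positive at $s=1$. Karamata's Tauberian theorem gives

$$
S_d:=\sum_{m\le T^{1/10}}\frac{b_d(m)^2}{m}\asymp(\log T)^2. \tag{3.2}
$$

For $t_0\in[T,2T]$, let $w(t)=e^{-(t-t_0)^2/T}$. For $r>0$,

$$
\int_{\mathbb R}r^{it}w(t)\,dt=\sqrt{\pi T}\,r^{it_0}e^{-\frac T4\log^2r}. \tag{3.3}
$$

By (2.2), $\mathcal L_d$ is holomorphic and of polynomial growth in $\operatorname{Re}s\ge\frac12$, apart from its simple pole at $s=1$. In the next integral, move the contour to $\operatorname{Re}s=2$, expand the Dirichlet series, and move each term back. This gives

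$$
\int_{\mathbb R}\mathcal L_d(\tfrac12+it)\,r^{it}w(t)\,dt=\sqrt{\pi T}\sum_{n\ge1}\frac{b_d(n)}{\sqrt n}\Big(\frac rn\Big)^{it_0}e^{-\frac T4\log^2(r/n)}+O(r^{1/2}e^{-T}), \tag{3.4}
$$

where the error term is the contribution of the pole.

Let $|\beta|=1$, and choose $d_0\in D$ with $|\beta_{d_0}|^2\ge1/N$. Define

$$
P(t)=\sum_{m\le T^{1/10}}\frac{b_{d_0}(m)}{\sqrt m}\Big(\frac{y_{d_0}}m\Big)^{it}.
$$

By (1.1), $\int\theta_\beta(E_t)\overline{P(t)}\,w(t)\,dt$ is a combination of the integrals (3.4) with $r=my_d/y_{d_0}$. For these values,

$$
\Big(\frac rn\Big)^2=\frac{m^2|d|}{n^2|d_0|}.
$$

Distinct negative fundamental discriminants define distinct fields, so their quotient is not a rational square. Thus $r=n$ only if $d=d_0$ and $m=n$.

In every other case, $(r/n)^2$ is a quotient of distinct positive integers with numerator $O(T^{1/5})$, so $|\log(r/n)|\gg T^{-1/5}$. The Gaussian factor in (3.4) is then at most $e^{-cT^{3/5}}e^{-\log^2(r/n)}$, and these terms contribute $O(1)$ in total. The same argument applies to $|P|^2$, using (3.3). We obtain

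$$
\int\theta_\beta(E_t)\overline{P}\,w\,dt=\sqrt{\pi T}\,\beta_{d_0}y_{d_0}^{1/2}S_{d_0}+O(1),\qquad \int|P|^2w\,dt=\sqrt{\pi T}\,S_{d_0}+O(1).
$$

By the Cauchy–Schwarz inequality and (3.2),

$$
\int_{\mathbb R}|\theta_\beta(E_t)|^2e^{-(t-t_0)^2/T}\,dt\gg\sqrt T(\log T)^2 .
$$

The range $t\notin I_T$ contributes $O(1)$, because $|t-t_0|\ge T/2$ there and $\theta_\beta(E_t)$ has polynomial growth. Finally, integrate over $t_0\in[T,2T]$ and use $\int_{\mathbb R} e^{-(t-t_0)^2/T}dt_0=\sqrt{\pi T}$. ∎

### 3.2. Proof of Proposition 3.2

Let $X(p)$ be independent random variables, uniformly distributed on the unit circle, and extend $X$ completely multiplicatively. For a Dirichlet polynomial $B(t)=\sum_{n\le T}c(n)n^{-it}$, write $B(X)=\sum c(n)X(n)$. The mean value theorem [MV] states that

$$
\int_{I_T}|B(t)|^2dt\ll T\sum|c(n)|^2=T\,\mathbb E|B(X)|^2. \tag{3.5}
$$

We first deal with the denominator in (1.1).

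**Lemma 3.3.** *Outside a subset of $I_T$ of measure $O(T/\log T)$, one has $|\zeta(1+2it)|^{-1}\ll\ell$.*

*Proof.* By (2.2) and Mertens' estimates,

$$
\log|\zeta(1+2it)|=\log\big|\zeta\big(1+\tfrac1{\log T}+2it\big)\big|+O(1)=\operatorname{Re}\sum_{p\le T}p^{-1-2it}+O(1).
$$

The primes $p\le\log T$ contribute at most $\log\ell+O(1)$ in absolute value. By the mean value theorem, the sum over the other primes has mean square $O(1/\log T)$ on $I_T$. It is therefore at most $1$ in modulus outside a set of measure $O(T/\log T)$. ∎

Fix $d\in D$ and put $\chi=\chi_d$. We let $\psi$ range over three completely multiplicative functions: the constant $1$, the character $\chi$, and the function $\psi_0$ that vanishes at every prime. Thus $L(s,1)=\zeta(s)$ and $L(s,\psi_0)=1$. For $v\in C_c^\infty([-1,\frac7{10}])$, set

$$
S_{\psi,v}(t)=\sum_{n\ge1}\frac{\psi(n)}{n^{1/2+it}}\,v\Big(\frac{\log n}{\log T}\Big).
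$$

**Lemma 3.4.** *There are $h_0>0$ and functions $v_h$, $|h|\le h_0$, such that for $t\in I_T$,*

$$
|L(\tfrac12+it,\psi)|^2\ll T^{-4/5}+\int_{-h_0}^{h_0}\Big(|S_{\psi,v_h}(t)|^2+|S_{\psi,\partial_hv_h}(t)|^2\Big)dh .
$$

*The functions $v_h$ and $\partial_hv_h$ lie in a bounded subset of $C_c^\infty([-1,\frac7{10}])$ that does not depend on $T$.*

*Proof.* Fix an even $\phi\in C_c^\infty(-\frac1{10},\frac1{10})$ with integral $1$. Put

$$
\Phi(u)=\int_{-\infty}^u\phi,\qquad G(z)=\int\phi(u)T^{uz}du,\qquad v_h(u)=\eta(u)\,\Phi\Big(\frac12+\frac h{\log T}-u\Big).
$$

Here $\eta$ is smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. The function $G$ is even and entire, with $G(0)=1$. For $|\operatorname{Re}z|\le1$ it satisfies $G(z)\ll_AT^{1/10}(1+|z|)^{-A}$ for every $A$.

If $\psi=\psi_0$, the lemma holds because $v_h(0)=1$. Otherwise, let $q$ be the conductor of $\psi$, and put

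$$
s=\tfrac12+it,\qquad Y=\sqrt{qt/2\pi}=e^h\sqrt T .
$$

Then $|h|\le h_0$ for a constant $h_0$. Expanding the Dirichlet series gives

$$
S:=S_{\psi,v_h}(t)=\frac1{2\pi i}\int_{(1)}L(s+z,\psi)\,Y^zG(z)\frac{dz}z .
$$

Move the contour to $\operatorname{Re}z=-1$. The pole at $z=0$ gives $L(s,\psi)$. The possible pole at $z=1-s$ contributes $O(T^{-1})$, by the decay of $G$.

On the new line, use the functional equation $L(s+z,\psi)=\omega(s+z)L(1-s-z,\psi)$, where $|\omega(s)|=1$. Stirling's formula gives

$$
\omega(s+z)=\omega(s)Y^{-2z}\big(1+O(|z|^2/T)\big)\qquad(\operatorname{Re}z=-1,\ |z|\le\sqrt T).
$$

The range $|z|>\sqrt T$ is negligible, again by the decay of $G$. Since $L(1-s-z,\psi)$ is bounded on this line, the error in Stirling's formula contributes $O(YT^{1/10-1})=O(T^{-2/5})$.

After the substitution $z\mapsto-z$, the main term equals $-\omega(s)\overline S$, because $\psi$ is real. Thus

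$$
L(s,\psi)=S+\omega(s)\overline S+O(T^{-2/5}).
$$

To remove the dependence of $h$ on $t$, apply the inequality $\sup|g|^2\ll\int(|g|^2+|g'|^2)$ on $[-h_0,h_0]$ to $g(h)=S_{\psi,v_h}(t)$. ∎

Now let $x=T^{1/\ell^2}$, and define

$$
P_\psi(t)=\sum_{p\le x}\frac{\psi(p)}{p^{1/2+it}},\qquad V_\psi=k(P_1+P_\chi)-P_\psi=\sum_{p\le x}\frac{c_p}{p^{1/2+it}} .
$$

Here $c_p=k(1+\chi(p))-\psi(p)$, and $|c_p|\le1$ for all three choices of $\psi$. Since $\sum_{p\le x}1/p\le\ell$, expanding $V_\psi^j$ gives

$$
\mathbb E|V_\psi(X)|^{2j}\le j!\,\ell^j\quad(j\ge0),\qquad\text{and hence}\qquad\mathbb E\,e^{|V_\psi(X)|^2/2\ell}\le2. \tag{3.6}
$$

Let $\mathcal G$ be the set of $t\in I_T$ such that $|V_\psi(t)|\le16\ell$ for all three $\psi$. Applying (3.5) and (3.6) to $V_\psi^j$ with $j=\lfloor\ell\rfloor$, we find

$$
|I_T\setminus\mathcal G|\ll T\,256^{-j}\ll T/\log T. \tag{3.7}
$$

**Lemma 3.5.** *Uniformly for $v$ in a bounded subset of $C_c^\infty([-1,\frac7{10}])$,*

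$$
\int_{\mathcal G}|S_{\psi,v}(t)|^2\,\big|e^{V_\psi(t)}\big|^2dt\ll T\ell^2(\log T)^{2k^2}.
$$

*Proof.* Write $S=S_{\psi,v}$ and $V=V_\psi$. Let $e_K(z)=\sum_{j\le K}z^j/j!$, with $K=\lceil160\ell\rceil$. For $|z|\le16\ell$ we have $|e^z-e_K(z)|\le\sum_{j>K}(e/10)^j\ll e^{-200\ell}$. So $|e^z|\asymp|e_K(z)|$ in that disc.

The Dirichlet polynomial $S\,e_K(V)$ has length at most $T^{7/10}x^K\le T$. By (3.5), and since $|e_K(z)|\le e^{|z|}$, the integral in the statement is

$$
\ll T\,\mathbb E|S(X)e_K(V(X))|^2\ll T\,\mathbb E\big|S(X)e^{V(X)}\big|^2+T\,\mathbb E\Big[|S(X)|^2e^{2|V(X)|}\mathbf 1_{|V(X)|>16\ell}\Big].
$$

The last expectation is $O(1)$ by the Cauchy–Schwarz inequality. Indeed, $\mathbb E|S(X)|^4\ll(\log T)^4$ by the mean square of the divisor function. Also, $|V|>16\ell$ implies $4|V|\le|V|^2/2\ell-64\ell$, so (3.6) gives

$$
\mathbb E\big[e^{4|V(X)|}\mathbf 1_{|V(X)|>16\ell}\big]\le2(\log T)^{-64}.
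$$

For the first expectation, write $v(u)=\int\tilde v(\nu)e^{-i\nu u}d\nu$, where $\tilde v$ is rapidly decreasing. Since $v(\log n/\log T)=0$ for $n>T$,

$$
S(X)=\int_{\mathbb R}\tilde v(\nu)\,\Pi_\nu\,d\nu,\qquad \Pi_\nu=\prod_{p\le T}\Big(1-\frac{\psi(p)X(p)}{p^{1/2+i\nu/\log T}}\Big)^{-1}.
$$

The product $\Pi_\nu e^{V(X)}$ factors into independent power series in the variables $X(p)$. Computing the mean square of each factor gives

$$
\mathbb E\big|\Pi_\nu e^{V(X)}\big|^2\ll\exp\Big(\sum_{p\le x}\frac{|\psi(p)p^{-i\nu/\log T}+c_p|^2}p+\sum_{x<p\le T}\frac1p\Big).
$$

The second sum is $2\log\ell+O(1)$. In the first sum,

$$
|\psi(p)p^{-i\nu/\log T}+c_p|^2\le k^2\big(2+2\chi(p)\big)+4\min\Big(2,\frac{|\nu|\log p}{\log T}\Big).
$$

By Mertens' estimates and the convergence of $\sum\chi(p)/p$, the first sum is at most $2k^2\ell+8\log(2+|\nu|)+O(1)$. Hence

$$
\mathbb E\big|\Pi_\nu e^{V(X)}\big|^2\ll(2+|\nu|)^8\,\ell^2(\log T)^{2k^2}.
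$$

Minkowski's inequality in $\nu$ completes the proof. ∎

We can now finish the proof of Proposition 3.2. Put $R_\psi=|L(\frac12+it,\psi)e^{-P_\psi(t)}|$, so that $R_{\psi_0}=1$. Since $2k\le1$, we have $(R_1R_\chi)^{2k}\le1+R_1^2+R_\chi^2$. Multiplying by $|e^{k(P_1+P_\chi)}|^2$ gives

$$
|\zeta(\tfrac12+it)L(\tfrac12+it,\chi)|^{2k}\le\sum_{\psi\in\{\psi_0,1,\chi\}}|L(\tfrac12+it,\psi)|^2\,\big|e^{V_\psi(t)}\big|^2 .
$$

On $\mathcal G$ we have $|e^{V_\psi}|^2\le(\log T)^{32}$, so the term $T^{-4/5}$ in Lemma 3.4 is negligible. Lemmas 3.4 and 3.5 then yield

$$
\int_{\mathcal G}|\zeta(\tfrac12+it)L(\tfrac12+it,\chi)|^{2k}dt\ll T\ell^2(\log T)^{2k^2}.
$$

By Chebyshev's inequality and (3.7), the bound

$$
|\zeta(\tfrac12+it)L(\tfrac12+it,\chi)|\le(\log T)^{2k}
$$

holds on $I_T$ outside a set of measure $O(T\ell^2(\log T)^{-2k^2})$. Take the union of these sets over $d\in D$, together with the exceptional set of Lemma 3.3. On the complement, (1.1) gives $F(t)\ll\ell^2(\log T)^{4k}$. ∎

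## 4. Counting the eigenvalues

We return to the general setting of Section 2, with $F$ and $\sigma$ defined by (3.1).

**Theorem 4.1.** *Let $\Theta$ be a finite family of finite linear combinations of Dirac masses on $M$. There exists $C=C(\Theta)$ with the following property. Let $\widetilde A$ be a self-adjoint extension of $A_\Theta$, let $T\ge4$ satisfy $\sigma(T)>0$, and let $W>0$. The number of eigenvalues $\frac14+\tau^2$ of $\widetilde A$ with $T\le\tau\le2T$, counted with multiplicity, is at most*

$$
C\Big(\big|\{t\in I_T:F(t)>W\}\big|\log T+\frac{TW\log T}{\sigma(T)}+\frac T{\sigma(T)}\Big).
$$

*Proof.* Let $u_1,\dots,u_n$ be orthonormal eigenfunctions with parameters $\tau_j\in[T,2T]$. Let $\beta_j\in\mathbb C^N$ be given by Proposition 2.1, and write $\sigma=\sigma(T)$. Implied constants depend only on $\Theta$. By Plancherel's formula,

$$
n=\sum_j|\langle\phi_0|u_j\rangle|^2+\frac1{2\pi}\sum_j\int_0^\infty|\hat u_j(t)|^2dt. \tag{4.1}
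$$

By (2.4),

$$
|\hat u_j(t)|^2\le\frac{|\beta_j|^2F(t)}{(t^2-\tau_j^2)^2},\qquad|\langle\phi_0|u_j\rangle|^2\ll\frac{|\beta_j|^2}{T^4}. \tag{4.2}
$$

**Step 1: the coefficients $\beta_j$.** For $\beta\in\mathbb C^N$, let $Z^\beta\in\mathcal H$ correspond to the pair $\big(0,\ \mathbf 1_{I_T}(t)\,\overline{\theta_\beta(E_t)}\big)$. This is the spectral projection of the source onto the window $I_T$, the analogue of the quasimodes of [Ve, §3]. By (3.1),

$$
\|Z^\beta\|^2\ge\frac{\sigma T}{2\pi}|\beta|^2 .
$$

The $Z^\beta$ form a space of dimension at most $N$. Let $(g_i)$ be an orthonormal basis of it. Each $g_i$ has spectral support in $I_T$, so $\|(\Delta-\frac14)g_i\|\le9T^2$. By (2.4),

$$
\langle g_i|Z^{\beta_j}\rangle=\langle(\Delta-\tfrac14)g_i|u_j\rangle-\tau_j^2\langle g_i|u_j\rangle .
$$

Bessel's inequality for the family $(u_j)$ therefore gives

$$
\sum_j\|Z^{\beta_j}\|^2=\sum_i\sum_j|\langle g_i|Z^{\beta_j}\rangle|^2\le N(2\cdot81+2\cdot16)\,T^4 .
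$$

Consequently,

$$
\sum_j|\beta_j|^2\ll\frac{T^3}\sigma. \tag{4.3}
$$

**Step 2: the tails.** For $t\in(0,\infty)\setminus I_T$, we have $|t^2-\tau_j^2|\ge\frac12(t^2+T^2)$. A dyadic decomposition and (2.1) give

$$
\int_0^\infty\frac{F(t)}{(t^2+T^2)^2}\,dt\ll T^{-2}.
$$

By (4.2) and (4.3), the constant function and the range $t\notin I_T$ together contribute $O(T/\sigma)$ to (4.1).

**Step 3: the window.** Let $B=\{t\in I_T:F(t)>W\}$. By Lemma 2.3, the set $B$ contributes $O(|B|\log T)$ to (4.1).

On $I_T\setminus B$, combine Lemma 2.3 with (4.2) and the inequality $t+\tau_j\ge T$. This gives

$$
|\hat u_j(t)|^2\ll\min\Big(\log T,\ \frac{|\beta_j|^2W}{T^2(t-\tau_j)^2}\Big).
$$

Since $\int_{\mathbb R}\min(\alpha,\gamma/u^2)\,du=4\sqrt{\alpha\gamma}$, the Cauchy–Schwarz inequality and (4.3) yield

$$
\sum_j\int_{I_T\setminus B}|\hat u_j|^2dt\ll\frac{\sqrt{W\log T}}T\sum_j|\beta_j|\ll\Big(\frac{n\,TW\log T}\sigma\Big)^{1/2}.
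$$

Collecting the three contributions, we obtain

$$
n\ll|B|\log T+\frac T\sigma+\Big(\frac{n\,TW\log T}\sigma\Big)^{1/2}.
$$

The inequality of arithmetic and geometric means lets us absorb the factor $n^{1/2}$ into the left side. The resulting bound holds for every finite orthonormal family of such eigenfunctions, which proves the theorem. ∎

**Proof of Theorem 1.1.** Apply Theorem 4.1 with $\Theta=(\theta_d)_{d\in D}$ and $W=C_1\ell^2(\log T)^{4k}$. By Propositions 3.1 and 3.2, the number of eigenvalues is

$$
\ll T\ell^2(\log T)^{1-2k^2}+T\ell^2(\log T)^{4k-1}+T(\log T)^{-2}.
$$

Choose $k=\sqrt2-1<\frac12$. Then $1-2k^2=4k-1=4\sqrt2-5$. None of the constants depends on the extension. ∎

**Proof of Corollary 1.2.** If $\operatorname{Im}\rho>0$ and $\rho(1-\rho)$ is real, then $\rho=\frac12+i\tau$ and $\rho(1-\rho)=\frac14+\tau^2$. Distinct zeros of this form give distinct eigenvalues. The first assertion follows by summing Theorem 1.1 over dyadic intervals, since $f$ has finitely many zeros with $0<\operatorname{Im}\rho\le2T_0$.

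The function $\zeta(s)$ has $\gg T\log T$ simple zeros up to height $T$ [Co]. Hence the proportion among distinct zeros tends to $0$.

To count with multiplicities $m(\rho)$, let $N_\zeta$ be the counting function of the zeros. Fujii's estimate [Ti, §9.25] gives

$$
\int_0^T\big(N_\zeta(t+1/\log T)-N_\zeta(t)\big)^2dt\ll T .
$$

So the sum of $m(\rho)^2$ over the distinct zeros up to height $T$ is $O(T\log T)$. By the Cauchy–Schwarz inequality, the zeros that give eigenvalues have total multiplicity $O(T(\log T)^{5/6})=o(N_\zeta(T))$. ∎
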